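\documentclass[a4paper,10pt,oneside]{amsart}
\usepackage{amssymb,microtype}
\usepackage[textwidth=16cm,textheight=23.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\mathsf k}
\newcommand{\KK}{\mathsf K_1}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{On the cross number of sequences with unique factorization over cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite abelian group, and let $\KK(G)$ be the largest cross number of a zero-sum sequence over $G$ with unique factorization. There is an explicit lower bound $\KK^*(G)$, and Gao and Wang conjectured that $\KK(G)=\KK^*(G)$. We prove that for cyclic groups the conjecture is correct up to an absolute additive constant. Furthermore, there is an absolute constant $Y$ such that $\KK(C_n)=\KK^*(C_n)$ whenever at most three prime divisors of $n$ do not exceed $Y$. The conjecture for all cyclic groups remains open.
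\end{abstract}

\maketitle

\section{Introduction}\label{1}

Let $G=C_{p_1^{k_1}}\oplus\ldots\oplus C_{p_s^{k_s}}$ be a finite abelian group, where $p_1,\ldots,p_s$ are primes, and put
\[
\KK^*(G)=\sum_{i=1}^s\Bigl(1+\frac1{p_i}+\ldots+\frac1{p_i^{k_i-1}}\Bigr).
\]
The cross number of a sequence over $G$ is the sum of the reciprocals of the orders of its terms. A zero-sum sequence of nonzero elements has unique factorization if its index set can be partitioned into minimal zero-sum sets in only one way. We write $\KK(G)$ for the largest cross number of such a sequence. If $G$ is the class group of a number field, these sequences describe the algebraic integers which generate a product of distinct non-principal prime ideals and factor uniquely into irreducibles. Gao and Wang \cite{GW} introduced $\KK(G)$, observed that
\[
\KK^*(G)\le\KK(G), \tag{$*$}
\]
and conjectured that equality always holds.

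They verified this for $C_{p^k}$, $C_{pq}$, $C_p^2$, $C_2^r$, and $C_3^r$. Kriz \cite{Kr} added further families, among them $C_{p^kq}$, and obtained an asymptotic result for certain groups whose order has only large prime divisors. X.~He \cite{He} proved equality in $(*)$ for $C_n$ when the prime divisors of $n$ are sufficiently far apart. A sequence with unique factorization splits into two zero-sum free sequences. Hence estimates for the classical cross number (see \cite{KZ,GS,Gi} and \cite[Chapter 5]{GHK}) give upper bounds for $\KK(G)$, but a factor $2$ is lost in this way.

The conjecture is a weighted analogue of a conjecture of Narkiewicz and \'Sliwa \cite{NS} on the length of sequences with unique factorization. The latter was recently disproved by G.~Wang \cite{Wa} in every rank at least five, and the expected formula for the Davenport constant of $C_n^r$ fails in large rank as well \cite{GGWZ}. Both length problems are easy for cyclic groups. For the cross number, already the cyclic case is open. The difficulty lies in the terms whose order is not a prime power, since the number of such orders grows exponentially with the number of primes.

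Here we show that $\KK(C_n)-\KK^*(C_n)$ is bounded independently of $n$, and that it vanishes unless $n$ has at least four prime divisors below an absolute constant (Theorem \ref{3.1}). No assumption is made on the number or the spacing of the other prime divisors, or on the exponents. In particular, the conjecture holds for all cyclic groups whose order has at most three prime divisors (Corollary \ref{3.2}). This falls short of the full cyclic case (see Remark \ref{3.3}). The proof passes from sequences to systems of congruences, and the required estimate for such systems is given in Section \ref{4}.

\section{Preliminaries}\label{2}

We use the standard notation of \cite{GHK}. For $a,b\in\Z$, let $[a,b]$ be the set of integers $x$ with $a\le x\le b$. The letters $p,q,r,P$ denote primes, and $\omega(n)$ is the number of prime divisors of $n$. For $d>1$, let $p^-(d)$ be the smallest and $P(d)$ the largest prime divisor of $d$. We call $d$ \emph{mixed} if $\omega(d)\ge2$, and a group element is called mixed if its order is.

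All sequences are indexed. Let $U=(g_i)_{i\in I}$ be a finite sequence of nonzero elements of $G$. For $J\subset I$, we set
\[
\sigma(J)=\sum_{i\in J}g_i\qquad\text{and}\qquad\kk(J)=\sum_{i\in J}\frac1{\ord(g_i)},
\]
and $\kk(U)=\kk(I)$ is the \emph{cross number} of $U$. We say that
\begin{itemize}
\item $J$ is a \emph{zero-sum set} if $\sigma(J)=0$,
\item $J$ is an \emph{atom} if it is a minimal nonempty zero-sum set, and
\item $U$ is \emph{separated} if its atoms are pairwise disjoint.
\end{itemize}
Every zero-sum set is a disjoint union of atoms. Therefore $U$ is separated if and only if its zero-sum sets are closed under intersection, and the sequences with unique factorization are the separated sequences with sum zero. Subsequences of separated sequences are separated. If $\sigma(J)\ne0$, we may \emph{contract} $J$, that is, replace its terms by the single term $\sigma(J)$. The new zero-sum sets correspond to the old ones which contain $J$ or are disjoint from $J$. Thus contraction preserves separatedness.

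To see $(*)$, take for each summand $\langle g\rangle\cong C_{p^k}$ and each $j\in[0,k-1]$ the atom consisting of $p-1$ copies of $p^jg$ and one copy of $(1-p)p^jg$.

By the Cauchy--Davenport Theorem, $\ell$ nonzero terms of $C_p$ have at least $\min\{p,\ell+1\}$ subset sums, the empty sum included. This yields the following special case of a result of Narkiewicz \cite{Na}.

\begin{lemma}\label{2.1}
A separated sequence over $C_p$ has length at most $p$.
\end{lemma}

\begin{proof}
Suppose that the length is $\ell\ge p$, and let $A$ be an atom. Then $2\le|A|\le p$. Let $X$ and $X'$ be the sets of subset sums of $A$ and of its complement. No zero-sum set meets $A$ in a nonempty proper subset, whence $X\cap(-X')=\{0\}$ and $|X|+|X'|\le p+1$. Since $|X|\ge|A|\ge2$, we get $|X'|<p$. Hence $|X'|\ge\ell-|A|+1$, and $\ell\le p$ follows.
\end{proof}

Now let $n\in\N$, and let integers $b_p\in[2,p]$ be given for all $p\mid n$. We set
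\[
\Omega=\{x\in\Z \mid x\bmod p\in[0,b_p-1]\ \text{for all}\ p\mid n\},\qquad
\beta_p=\frac{b_p}p,\qquad B=\sum_{p\mid n}\beta_p .
\]
By a \emph{family} we mean a finite multiset $M$ of divisors of $n$, and its \emph{weight} is $\sum_{d\in M}1/d$. The family is called
\begin{itemize}
\item \emph{non-covering} if $\Omega$ cannot be covered by choosing one residue class modulo $d$ for each member $d$ of $M$, and
\item \emph{reduced} if each $d>1$ occurs at most $p^-(d)$ times.
\end{itemize}
Subfamilies inherit both properties. The following estimate is proved in Section \ref{4}, independently of Section \ref{3}.

\begin{proposition}\label{2.2}
For every $\varepsilon>0$ there is a $Y$, depending only on $\varepsilon$, with the following property. Let $M$ be a reduced non-covering family of mixed numbers $d$ with $P(d)>Y$. Then one can delete, for each prime $P\mid n$, at most $b_P-1$ members with $P(d)=P$ in such a way that the remaining family has weight at most $\varepsilon B$.
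\end{proposition}

\section{The Main Theorem and its Corollary}\label{3}

\begin{theorem}\label{3.1}
There are absolute constants $C$ and $Y$ such that the following hold for every $n\in\N$.
\begin{enumerate}
\item[1.] $\KK^*(C_n)\le\KK(C_n)\le\KK^*(C_n)+C$.
\item[2.] If $n$ has at most three prime divisors $p\le Y$, then $\KK(C_n)=\KK^*(C_n)$.
\end{enumerate}
\end{theorem}

Two ingredients of the proof are familiar. Contractions were used to bound the number of terms of a given order by Girard \cite{Gi} and, for sequences with unique factorization, by He \cite{He}. The passage from zero-sums to coverings of the character group goes back to van Emde Boas and Kruyswijk \cite{EK}, and it was applied to cross numbers by Geroldinger and Schneider \cite{GS}. That argument requires a zero-sum free sequence, and removing a term from every atom would cost too much here. In Assertion {\bf A3} below, we keep all but one of the terms of each prime order, and choose the covering so that the remaining atoms do no harm.

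\begin{proof}[Proof of Theorem \ref{3.1}]
Let $Y$ be given by Proposition \ref{2.2} for $\varepsilon=1/60$. Let $C=\sum p^-(d)/d$, where $d$ runs over all mixed integers with $P(d)\le Y$. This sum converges. Set $c=C$ for statement 1 and $c=0$ for statement 2. In view of $(*)$, it suffices to show that
\begin{equation}\label{claim}
\kk(U)\le\KK^*(C_n)+c
\end{equation}
for every separated sequence $U$ over $C_n$. In either statement, the set of admissible $n$ is closed under taking divisors. Assume that \eqref{claim} fails, choose a counterexample $U=(g_i)_{i\in I}$ with $n$ minimal, and subject to this with $|I|$ minimal. Since contraction shortens $U$,
\begin{equation}\label{dense}
\text{there is no $J\subset I$ with $|J|\ge2$, $\sigma(J)\ne0$, and $\kk(J)\le1/\ord(\sigma(J))$.}
\end{equation}
Let $m_d$ be the number of terms of order $d$.

\medskip
\noindent{\bf A1.} \emph{We have $m_d\le p^-(d)$ for all $d>1$.}

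\smallskip
Put $p=p^-(d)$, and let $H$ be the subgroup of order $d$. The terms of order $d$ have nonzero images in $H/pH\cong C_p$. If $J$ is an atom of the sequence of images, then $2\le|J|\le p$, and $\ord(\sigma(J))$ divides $d/p$. Hence $\sigma(J)=0$ by \eqref{dense}, and $J$ is an atom of $U$. Thus the sequence of images is separated, and Lemma \ref{2.1} applies.

\medskip
\noindent{\bf A2.} \emph{We have $m_p\le p-2$ for all $p\mid n$.}

\smallskip
Suppose that $m_p\ge p-1$, and write $n=p^kn'$ with $p\nmid n'$. The subset sums of the terms of order $p$ fill the subgroup $H$ of order $p$. Let $V$ be the sequence of images in $C_n/H\cong C_{n/p}$ of all other terms. The zero-sum sets of $V$ are precisely the traces of the zero-sum sets of $U$ on the index set of $V$. Therefore $V$ is separated. So is its subsequence $V_0$ of terms of order prime to $p$, which is a sequence over $C_{n'}$.

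If the image of $g_i$ has order divisible by $p$, then $\ord(g_i)$ is $p$ times this order. Using {\bf A1} and the minimality of $n$, we obtain
\[
\kk(U)\le1+\frac1p\kk(V)+\Bigl(1-\frac1p\Bigr)\kk(V_0)
\le1+\frac1p\KK^*(C_{p^{k-1}})+\KK^*(C_{n'})+c=\KK^*(C_n)+c,
\]
a contradiction.

\medskip
For $p\mid n$, we now set
\[
a_p=p-m_p\in[2,p]\qquad\text{and}\qquad b_p=\min\{p,a_p+1\},
\]
and we define $\Omega$ and $B$ accordingly. Let $T\subset I$ be the set of indices of mixed terms. By {\bf A1}, the other terms have cross number at most $\KK^*(C_n)-\sum_{p\mid n}a_p/p$. Consequently,
\begin{equation}\label{lower}
\kk(T)>\sum_{p\mid n}\frac{a_p}p+c .
\end{equation}
Since the atoms are disjoint, there is a partition $T=T_1\cup T_2$ such that every atom with at least two mixed terms meets both $T_1$ and $T_2$.

\medskip
\noindent{\bf A3.} \emph{For $\nu\in\{1,2\}$, the family $(\ord(g_i))_{i\in T_\nu}$ is non-covering.}

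\smallskip
Suppose that the classes $x_i\bmod\ord(g_i)$, $i\in T_\nu$, cover $\Omega$. A class which misses $\Omega$ may be moved, so we can assume that all $x_i$ lie in $\Omega$. For each $p\mid n$, we shall select $p-b_p=\max\{0,m_p-1\}$ terms $g_i$ of order $p$ and assign to them bijectively the integers $x_i\in[b_p,p-1]$. Let $I'$ consist of $T_\nu$ and the selected indices. However this is done, the classes $x_i\bmod\ord(g_i)$, $i\in I'$, cover $\Z$. Identify $C_n$ with $\Z/n\Z$, and let $\zeta\in\mathbb C$ be a primitive $n$th root of unity. Then
\[
\prod_{i\in I'}\bigl(1-\zeta^{(x-x_i)g_i}\bigr)=0\qquad\text{for all }x\in\Z .
\]
We expand the product and average over $x\in[0,n-1]$. With $t(J)=\sum_{i\in J}x_ig_i$, this gives
\[
0=\sum_{\substack{J\subset I'\\ \sigma(J)=0}}(-1)^{|J|}\zeta^{-t(J)}
=\prod_{\substack{A\subset I'\\ A\text{ atom}}}\bigl(1+(-1)^{|A|}\zeta^{-t(A)}\bigr).
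\]
Hence $2t(A)=0$ for some atom $A\subset I'$. We show that a suitable assignment excludes this.

Call an atom \emph{relevant} if it consists of terms of prime order and at most one further term, whose index lies in $T_\nu$. By the choice of the partition, every atom contained in $I'$ is relevant. A relevant atom has at least two terms and thus a term of some prime order $p$, and $p$ is odd by {\bf A2}. So it suffices to arrange, for each $p$ with $m_p\ge2$, that $t(A)$ has nonzero $p$-primary component for every atom $A\subset I'$ with a term of order $p$. This component does not depend on the assignments made for other primes.

First let $A$ be a relevant atom with exactly one term $g_j$ of order $p$, and suppose that $j$ is selected. Then $A$ has a mixed term $g_i$ whose $p$-primary component is $-g_j$. The $p$-primary component of $t(A)$ is $(x_j-x_i)g_j$. It is nonzero for every assignment, because $x_i\in\Omega$ and $x_j\in[b_p,p-1]$.

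Thus we may suppose that some relevant atom $A_0$ has at least two terms of order $p$. We select all terms of order $p$ except one from $A_0$, so that $A_0\not\subset I'$. We assign their values one at a time, ending with a term of $A_0$. At every step except the last one, at least two values are available. When the last term of order $p$ of a relevant atom $A\ne A_0$ is treated, at most one value makes the $p$-primary component of $t(A)$ vanish, and we avoid it. This proves {\bf A3}.

\medskip
Let $T_0$ be the set of all $i\in T$ with $P(\ord(g_i))\le Y$. By {\bf A1} and {\bf A3}, Proposition \ref{2.2} applies to the orders occurring in $T_1\setminus T_0$ and to those occurring in $T_2\setminus T_0$. For a prime $P>Y$, altogether at most $2(b_P-1)\le2a_P$ terms are deleted. At most two of them have order $2P$, and the others have order at least $3P$. Since $a_P\ge2$, their cross number is at most
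\[
\frac1P+\frac{2a_P-2}{3P}\le\frac56\cdot\frac{a_P}P .
\]
The terms of $T\setminus T_0$ which are not deleted contribute at most $B/30\le\frac1{20}\sum_{p\mid n}a_p/p$, because $b_p\le\frac32a_p$. Comparing with \eqref{lower}, we arrive at
\begin{equation}\label{small}
\kk(T_0)>\frac{19}{20}\sum_{p\mid n,\ p\le Y}\frac{a_p}p+c\ \ge\ 1.9\sum_{p\mid n,\ p\le Y}\frac1p+c .
\end{equation}
Since $\kk(T_0)\le C$ by {\bf A1}, statement 1 follows.

Now let $c=0$. By \eqref{small}, $T_0$ is nonempty, so $n$ has two or three prime divisors not exceeding $Y$. If there are two, say $p<q$, then {\bf A1} gives $\kk(T_0)\le\frac{p}{(p-1)(q-1)}\le\frac3q$, contradicting \eqref{small}. So let there be three, say $p<q<r$. Then {\bf A1} gives
\[
\kk(T_0)\le F:=\frac p{(p-1)(q-1)}+\frac{2p-1}{p-1}\cdot\frac q{(q-1)(r-1)} ,
\]
where $F$ is the sum of $p^-(d)/d$ over all mixed $d$ composed of $p,q,r$. In each of the following cases we contradict \eqref{small}.

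\medskip
\noindent CASE 1: \,$p\ge3$.

Since $q-1>p$, $r-1>q$, and $r\ge7$, we have
\[
F\le\frac{1.5}{q-1}+\frac{3.125}{r-1}\le\frac{1.5}p+\frac{1.9}q+\frac{1.5}r .
\]

\medskip
\noindent CASE 2: \,$p=2$ and $q\ge5$.

In the same way,
\[
F\le\frac2{q-1}+\frac{3.75}{r-1}\le\frac12+\frac{1.9}q+\frac{2.2}r\le\frac{1.9}2+\frac{1.9}q+\frac{1.9}r .
\]

\medskip
\noindent CASE 3: \,$p=2$ and $q=3$.

Here $F=1+4.5/(r-1)\le1.745+1.9/r$. If $m_6\le1$, then $\kk(T_0)\le F-\frac16$, and $1.745-\frac16<1.9\cdot\frac56$. If $m_6=2$, then the proof of {\bf A1} shows that the two terms of order $6$ are of the form $g,-g$. A term of order $3$, added to a suitable one of them, would give an element of order $2$. This is excluded by \eqref{dense}, since $\frac13+\frac16=\frac12$. Hence $a_2=2$ and $a_3=3$, and the first inequality in \eqref{small} yields $\kk(T_0)>1.9+1.9/r>F$.
\end{proof}

\begin{corollary}\label{3.2}
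Let $n\in\N$.
\begin{enumerate}
\item[1.] If $\omega(n)\le3$, then $\KK(C_n)=\KK^*(C_n)$.
\item[2.] If $n$ is squarefree, then $\omega(n)\le\KK(C_n)\le\omega(n)+C$.
\end{enumerate}
\end{corollary}

\begin{proof}
Both statements follow from Theorem \ref{3.1}, because $\KK^*(C_n)=\omega(n)$ for squarefree $n$.
\end{proof}

\begin{remark}\label{3.3}
The constants $C$ and $Y$ are effectively computable, but the values furnished by the proof are very large, and we have not determined them. The argument up to \eqref{small} applies to a minimal counterexample to the conjecture among all cyclic groups. Thus what remains is to control the mixed terms whose order involves only primes up to $Y$. For the four primes $2,3,5,7$, the bound {\bf A1} alone is already too weak for this purpose.
\end{remark}

\section{Non-covering Families of Moduli}\label{4}

In this section we prove Proposition \ref{2.2}. All constants implied by $\ll$ are absolute. By the estimates of Mertens and Chebyshev,
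\[
\prod_{p\le r\le z}\Bigl(1-\frac1r\Bigr)^{-1}\ll\frac{\log z}{\log p}\quad(p\le z)
\qquad\text{and}\qquad
\sum_{p\le z}\frac1{\log p}\ll\frac z{(\log z)^2}.
\]
Sorting by the smallest prime divisor, we get
\begin{equation}\label{mertens}
\sum_{s>1,\ P(s)\le z}\frac{p^-(s)}s=\sum_{p\le z}\ \prod_{p\le r\le z}\Bigl(1-\frac1r\Bigr)^{-1}\ll\frac z{\log z}.
\end{equation}
Hence, in a reduced family, the mixed members with $P(d)=P$ satisfy
\begin{equation}\label{trivial}
\sum_{d}\frac1d\ll\frac1{\log P}\qquad\text{and}\qquad\sum_{P^2\mid d}\frac1d\ll\frac1{P\log P}.
\end{equation}
For $d\mid n$, put $\beta(d)=\prod_{p\mid d}\beta_p$. Exactly $d\beta(d)$ residue classes modulo $d$ meet $\Omega$. Note that a non-covering family contains fewer than $e$ copies of any $e\mid n$. In particular, it does not contain $1$. The third statement of the next lemma is the counting argument of \cite{EK}, carried out in $\Omega$.

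\begin{lemma}\label{4.1}
Let $M$ be a non-covering family, and let $p$ and $e$ be divisors of $n$.
\begin{enumerate}
\item[1.] If $p\mid d$, then replacing $p$ copies of $d$ by one copy of $d/p$ gives a non-covering family.
\item[2.] If $p\nmid e$, then replacing $b_p$ members which divide $pe$ by one copy of $e$ gives a non-covering family.
\item[3.] If all members of $M$ divide $e$, then $\sum_{d\in M}\frac1{d\beta(d)}\le\log(e\beta(e))$.
\end{enumerate}
\end{lemma}

\begin{proof}
A class modulo $d/p$ is a union of $p$ classes modulo $d$. If $p\nmid e$, then the intersection of $\Omega$ with a class modulo $e$ lies in the union of $b_p$ classes modulo $pe$. So in 1 and 2 a covering by the new family would give a covering by $M$.

For 3, choose for each member $d$, independently and uniformly, one of the classes modulo $d$ which meet $\Omega$. For every choice, some class modulo $e$ which meets $\Omega$ stays uncovered. Taking expectations, we get $1\le e\beta(e)\prod_{d\in M}\bigl(1-\frac1{d\beta(d)}\bigr)$, and the claim follows.
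\end{proof}

\begin{lemma}\label{4.2}
Proposition \ref{2.2} holds for families in which every $d$ with $P(d)^2\nmid d$ occurs at most $b_{P(d)}$ times.
\end{lemma}

\begin{proof}
Fix $\eta\in(0,1/4]$, let $Y$ be large, and put $y=(\log Y)^{1/4}$. By \eqref{trivial}, the members with $P(d)^2\mid d$ have weight $\ll B/\log Y$. We write each other member as $d=sP$, where $P=P(d)$, $s>1$, and $q=P(s)<P$. There are four kinds of such members.

\medskip
\noindent CASE 1: \,$P\ge\exp(q^4)$.

Fix an integer $L\ge\lfloor y\rfloor$, and consider the members with $\lfloor(\log P)^{1/4}\rfloor=L$. They satisfy $q\le L<P$. Put $e=\gcd(n,(L!)^L)\le\exp(L^3)$. If $s\nmid e$, then $r^L\mid s$ for some prime $r\le L$. For fixed $P$, such members have weight at most
\[
\frac LP\Bigl(\sum_{r\le L}r^{-L}\Bigr)\prod_{r\le L}\Bigl(1-\frac1r\Bigr)^{-1}\ll\frac{L^3 2^{-L}}P\ll\frac{\beta_P}y .
\]
Call $P$ exceptional if there are at least $b_P$ members $sP$ with $s\mid e$. If $P$ is not exceptional, we delete these members. No other deletions will be made.

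By Lemma \ref{4.1}.2, each exceptional prime produces a copy of $e$, so there are fewer than $e$ exceptional primes. By \eqref{mertens}, their members of the present kind have total weight $\ll eL\exp(-L^4)\ll L^{-3}$. If there are such members at all, then $n$ has a prime divisor $q\le L$, whence $B\ge1/L$. Thus their weight is $\ll BL^{-2}$. Summing over $L$, we find that the members of Case 1 which are not deleted have weight $\ll B/y$.

\medskip
In the other cases we have $P<\exp(q^4)$, and hence $q>y$.

\medskip
\noindent CASE 2: \,$P<\exp(q^4)$ and $b_P\ge q^{1-2\eta}$.

Fix $P$, and put $b=b_P$ and $z=b^{1/(1-2\eta)}$. Then $y<q\le z\le b^2$. The number $sP$ occurs at most $\min\{p^-(s),b\}$ times. As in \eqref{mertens}, the weight of these members is at most
\[
\frac1P\sum_{p\le z}\frac{\min\{p,b\}}p\prod_{p\le r\le z}\Bigl(1-\frac1r\Bigr)^{-1}
\ll\frac1P\Bigl(\frac b{\log b}+b\sum_{b<p\le z}\frac1p\Bigr)\ll\Bigl(\eta+\frac1{\log y}\Bigr)\beta_P .
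\]

\medskip
\noindent CASE 3: \,$P<\exp(q^4)$, $b_P<q^{1-2\eta}$, and $b_q\ge q^{1-\eta}$.

This time we fix $q$. Each member occurs fewer than $q^{1-2\eta}$ times, so the weight is at most
\[
q^{1-2\eta}\cdot\frac1q\prod_{r\le q}\Bigl(1-\frac1r\Bigr)^{-1}\sum_{P<\exp(q^4)}\frac1P
\ll q^{-2\eta}(\log q)^2\le q^{-\eta}(\log q)^2\,\beta_q .
\]

\medskip
\noindent CASE 4: \,$P<\exp(q^4)$, $b_P<q^{1-2\eta}$, and $b_q<q^{1-\eta}$.

Let $X>y/2$ be a power of $2$, and consider the members with $X\le q<2X$. Those for which $s$ is divisible by a prime power exceeding $X^4$ have weight at most
\[
2X\cdot\frac{2X}{X^4}\prod_{r<2X}\Bigl(1-\frac1r\Bigr)^{-1}\sum_{P\mid n}\frac1P\ll\frac{B\log X}{X^2}.
\]
Let $M_X$ be the family of the others, and let $e$ be their least common multiple. If $p^j$ exactly divides $e$, then either $p^j\le X^4$, or $j=1$ and $b_p<2X$. In both situations $\log(p^j\beta_p)\le4\log X$.

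Put $\mu(d)=\min_{p\mid d}\beta_p$. For $\tau\in(0,1]$, we apply Lemma \ref{4.1}.3 to the members with $\mu(d)\ge\tau$ and to the part of $e$ composed of the primes with $\beta_p\ge\tau$. This gives
\[
\sum_{d\in M_X,\ \mu(d)\ge\tau}\frac1{d\beta(d)}\le4\log X\cdot\bigl|\{p : p\mid n,\ \beta_p\ge\tau\}\bigr| .
\]
Integration over $\tau$ yields
\[
\sum_{d\in M_X}\frac{\mu(d)}{d\beta(d)}\le4B\log X .
\]
Both $\beta_q$ and $\beta_P$ are at most $X^{-\eta}$, and at least one of $q,P$ differs from a fixed prime at which the minimum $\mu(d)$ is attained. Hence $\beta(d)\le X^{-\eta}\mu(d)$, and $M_X$ has weight at most $4BX^{-\eta}\log X$.

\medskip
Adding all contributions, we see that the weight left after the deletions is
\[
\ll B\Bigl(\eta+\frac1{\log y}+\sup_{q>y}\frac{(\log q)^2}{q^{\eta}}+\sum_{X=2^j>y/2}\frac{\log X}{X^{\eta}}\Bigr).
\]
This is at most $\varepsilon B$ if we first choose $\eta$ small and then $Y$ large.
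\end{proof}

\begin{lemma}\label{4.3}
Every non-covering family has weight $\ll B$.
\end{lemma}

\begin{proof}
As long as possible, replace $p^-(d)$ copies of $d$ by $d/p^-(d)$, or, if $P(d)^2\nmid d$, replace $b_{P(d)}$ copies of $d$ by $d/P(d)$. Each step decreases the number of members and does not decrease the weight. By Lemma \ref{4.1}, the family stays non-covering.

In the final family, the powers of $p$ have weight at most $(b_p-1)/p+\sum_{j\ge2}(p-1)p^{-j}=\beta_p$. Let $Y_1$ be the absolute constant given by Lemma \ref{4.2} for $\varepsilon=1$. By \eqref{trivial}, the mixed members with $P(d)\le Y_1$ have weight $\ll Y_1B$. Lemma \ref{4.2} applies to the other mixed members. The deleted ones and the remaining ones each have weight at most $B$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{2.2}]
By \eqref{trivial}, the members whose largest prime divisor $P$ satisfies $\beta_P\ge(\log P)^{-1/2}$ have weight $\ll B(\log Y)^{-1/2}$. We set them aside. For every other $d$ with $P^2\nmid d$, where $P=P(d)$, we form as many disjoint groups of $b_P$ copies of $d$ as possible. The weight of such a group is $\beta_P<(\log Y)^{-1/2}$ times the reciprocal of $d/P$. By Lemma \ref{4.1}.2, the numbers $d/P$, one for each group, form a non-covering family. So Lemma \ref{4.3} shows that all groups together have weight $\ll B(\log Y)^{-1/2}$.

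For large $Y$, the members set aside and the grouped members therefore have total weight at most $\varepsilon B/2$. The other members satisfy the hypothesis of Lemma \ref{4.2}, and we apply that lemma with $\varepsilon/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{EK} P.~van Emde Boas and D.~Kruyswijk, \emph{A combinatorial problem on finite abelian groups III}, Report ZW-1969-008, Mathematisch Centrum, Amsterdam, 1969.

\bibitem{GGWZ} W.~Gao, A.~Geroldinger, G.~Wang, and X.~Zeng, \emph{A disproof of the van Emde Boas--Kruyswijk conjecture on the Davenport constant}, arXiv:2611.24775.

\bibitem{GW} W.~Gao and L.~Wang, \emph{On the maximal cross number of unique factorization zero-sum sequences over a finite abelian group}, Integers \textbf{12} (2012).

\bibitem{GHK} A.~Geroldinger and F.~Halter-Koch, \emph{Non-Unique Factorizations. Algebraic, Combinatorial and Analytic Theory}, Chapman \& Hall/CRC, 2006.

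\bibitem{GS} A.~Geroldinger and R.~Schneider, \emph{The cross number of finite abelian groups III}, Discrete Math. \textbf{150} (1996), 123--130.

\bibitem{Gi} B.~Girard, \emph{A new upper bound for the cross number of finite abelian groups}, Israel J. Math. \textbf{172} (2009), 253--278.

\bibitem{He} X.~He, \emph{Cross number invariants of finite abelian groups}, J. Number Theory \textbf{136} (2014), 100--117.

\bibitem{KZ} U.~Krause and C.~Zahlten, \emph{Arithmetic in Krull monoids and the cross number of divisor class groups}, Mitt. Math. Ges. Hamburg \textbf{12} (1991), 681--696.

\bibitem{Kr} D.~Kriz, \emph{On the maximal cross number of unique factorization indexed multisets}, arXiv:1301.1401.

\bibitem{Na} W.~Narkiewicz, \emph{Finite abelian groups and factorization problems}, Colloq. Math. \textbf{42} (1979), 319--330.

\bibitem{NS} W.~Narkiewicz and J.~\'Sliwa, \emph{Finite abelian groups and factorization problems II}, Colloq. Math. \textbf{46} (1982), 115--122.

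\bibitem{Wa} G.~Wang, \emph{Disproving conjectures on the Davenport and Narkiewicz constants}, arXiv:2609.29878.

\end{thebibliography}

\end{document}
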